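\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\cell{C^{\rm cell}_{N,p,\gamma}}
\def\AM{{\rm (AM)}}

\begin{document}

\title{The Sharp Threshold for Equality of the Pointwise and $\Gamma$-Limits of Weak-Type Nonlocal Energies
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 49J45; Secondary: 46E35, 42A82.
\endgraf {\it Key words and phrases}. $\Gamma$-convergence, Brezis--Van Schaftingen--Yung formula, cell problem, critical exponent, positive definite function.}}
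\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p\in(1,\infty)$ and $\gamma\in(0,\infty)$, the nonconvex energies of Brezis, Seeger, Van Schaftingen and Yung converge pointwise to an explicit multiple of $\int_{\R^N}|\nabla u|^p$. They also $\Gamma$-converge to a multiple of it, but the second constant is defined by an implicit cell problem. We determine the threshold at which the two constants become equal. For $p\in(1,2]$ and $N\ge11$, they are equal if and only if $\gamma\ge 2p/(p-1)$. The same condition characterizes $\Gamma$-convergence with constant recovery sequences, as well as the minimality of affine functions before any limit is taken.

For $p>2$, the constants are equal whenever $N$ and $\gamma$ exceed an absolute constant. Consequently, for the weak $L^p$ energies of Brezis, Van Schaftingen and Yung ($\gamma=N$) in all large dimensions, the $\Gamma$-limit is the pointwise limit exactly when $p\ge N/(N-2)$. The main step writes the nonconvex energy as the sum of a convex energy and a positive definite remainder that vanishes on the given affine function.
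\end{abstract}

\section{Introduction and main results}\label{sec1}

The Bourgain--Brezis--Mironescu formula \cite{BBM} recovers the Sobolev energy as a limit of nonlocal energies. For energies built from norms of differences, the pointwise limit is also the $\Gamma$-limit. This goes back to Ponce \cite{Ponce}. Gennaioli and Stefani \cite{GS} found the sharp kernel conditions, and Liu and Zhang \cite{LZ} recently proved that pointwise convergence, $\Gamma$-convergence and strong $\Gamma$-convergence are equivalent for Besov type energies of every order.

Energies that measure a superlevel set of a difference quotient can behave differently. Nguyen \cite{Nguyen} discovered such an energy whose $\Gamma$-limit is strictly smaller than its pointwise limit. For the weak-type energies of \cite{BVY,BSVY}, both limits are known to exist, and it has been an open problem whether they agree.

We show that in high dimensions this problem has a critical exponent. Below it, fine oscillations lower the energy. At and above it, no perturbation of an affine function lowers the energy, although the energy is neither convex nor continuous in the increments.

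\subsection{Pointwise convergence of weak-type energies}

Throughout, $p\in(1,\infty)$, $\gamma\in(0,\infty)$, and
\[
p':=\frac p{p-1},\qquad \beta:=1+\frac\gamma p,\qquad K_{N,p}:=\int_{\mathbb S^{N-1}}|\theta_1|^p\,d\sigma(\theta).
\]

\begin{definition}
Let $\Omega\subset\R^N$ be open, $\lambda>0$ and $u\in L^1_{\rm loc}(\Omega)$. A pair $(x,y)$ is \emph{active} for $u$ at level $\lambda$ if $|u(x)-u(y)|>\lambda|x-y|^\beta$. The \emph{weak-type energy} is
\[
\mathscr F_\lambda(u;\Omega):=\lambda^p\iint_{\Omega\times\Omega}\one\big\{|u(x)-u(y)|>\lambda|x-y|^{\beta}\big\}\,|x-y|^{\gamma-N}\,dx\,dy .
\]
The \emph{local energy} is $\mathscr D_p(u;\Omega):=\int_\Omega|\nabla u|^p\,dx$ if $\nabla u\in L^p(\Omega)$, and $\infty$ otherwise. We omit $\Omega$ when $\Omega=\R^N$.
\end{definition}

The case $\gamma=N$ is due to Brezis, Van Schaftingen and Yung \cite{BVY}. There $\sup_\lambda\mathscr F_\lambda(u)$ is the $p$th power of the weak $L^p$ quasi-norm of $|u(x)-u(y)|/|x-y|^{1+N/p}$. General $\gamma$ was introduced by Brezis, Seeger, Van Schaftingen and Yung \cite{BSVY}. They proved the next result for $\mathscr D_p(u)<\infty$, and Gobbino and Picenni \cite{GP} removed this assumption.

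\begin{theorem}[\cite{BSVY,GP}]\label{thm-pw}
For every $u\in L^1_{\rm loc}(\R^N)$,
$\displaystyle\lim_{\lambda\to\infty}\mathscr F_\lambda(u)=\frac{K_{N,p}}\gamma\,\mathscr D_p(u)$.
\end{theorem}

\subsection{$\Gamma$-Convergence of weak-type energies}

We use the terminology of \cite{LZ}.

\begin{definition}
The family $\{\mathscr F_\lambda\}$ \emph{$\Gamma$-converges} to $\mathscr D$ in $L^1_{\rm loc}(\R^N)$ if the following hold for every sequence $\lambda_j\to\infty$ and every $u$:
\begin{itemize}
\item some sequence $u_j\to u$ satisfies $\limsup_j\mathscr F_{\lambda_j}(u_j)\le\mathscr D(u)$;
\item every sequence $u_j\to u$ satisfies $\liminf_j\mathscr F_{\lambda_j}(u_j)\ge\mathscr D(u)$.
\end{itemize}
The convergence is \emph{strong} if the first condition holds with $u_j\equiv u$.
\end{definition}

The existence of the $\Gamma$-limit was asked in \cite[Open Problem 9.3]{Brezis} and \cite[Section 7C]{BSVY}. It was established by Lin, Yang, Yang, Yuan and Zhang \cite{LYYYZ1,LYYYZ2}.

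\begin{theorem}[{\cite[Theorems 1.2 and 1.5]{LYYYZ2}}]\label{thm-cell}
Let $Q:=(-\frac12,\frac12)^N$ and
\begin{equation}\label{eq-cell}
\cell:=\inf\Big\{\liminf_{j\to\infty}\mathscr F_{\lambda_j}(u_j;Q):\ \lambda_j\to\infty,\ u_j\to x_1\text{ in }L^p(Q)\Big\}.
\end{equation}
Then $\mathscr F_\lambda$ $\Gamma$-converges to $\cell\,\mathscr D_p$ in $L^1_{\rm loc}(\R^N)$. If $\Omega$ is a bounded Lipschitz domain, then $\mathscr F_\lambda(\cdot;\Omega)$ $\Gamma$-converges to $\cell\,\mathscr D_p(\cdot;\Omega)$ in $L^p(\Omega)$.
\end{theorem}

The known bounds for this constant are
\begin{equation}\label{eq-known}
\frac{\log2}{2^{\gamma+1}-1}\,K_{N,p}\le\cell\le\frac{K_{N,p}}\gamma ,
\end{equation}
the first being the main result of \cite{GP}. Nguyen's energy corresponds to $\gamma=-p$ and $\lambda\to0_+$. Its constant was computed by Antonucci, Gobbino, Migliorini and Picenni \cite{AGMP}, and there is a gap in every dimension and for every $p$. For $p=1$ and $\gamma>0$, Lahti \cite{Lahti} suggested a value. For $p>1$ and $\gamma>0$, the following question was raised in \cite{GP} and is recorded as open in \cite{Picenni}:
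\begin{center}
\begin{minipage}{13cm}
\emph{Does the $\Gamma$-limit of the weak-type energies coincide with their pointwise limit, or is there a gap?}
\end{minipage}
\end{center}
Both alternatives occur, and Theorems \ref{thm-main} and \ref{thm-BVY} locate the transition.

\subsection{Main results}

Let $L^\infty_{\rm c}(\R^N)$ be the space of bounded Borel functions with compact support. The next condition is a nonlocal analogue of Morrey's quasiconvexity.

\begin{definition}
The \emph{affine minimality condition} $\AM$ holds for $(N,p,\gamma)$ if
\begin{equation}\label{eq-AM}
\iint_{\R^N\times\R^N}\Big[\one\big\{|\Delta_h(\ell+w)(x)|>\lambda|h|^\beta\big\}-\one\big\{|\Delta_h\ell(x)|>\lambda|h|^\beta\big\}\Big]\,|h|^{\gamma-N}\,dx\,dh\ge0
\end{equation}
for all $\lambda>0$, all affine $\ell$ and all $w\in L^\infty_{\rm c}(\R^N)$. Here $\Delta_hu(x):=u(x+h)-u(x)$.
\end{definition}

The integral converges absolutely. Indeed, its integrand vanishes for large $|h|$, and it also vanishes unless $x$ or $x+h$ lies in the support of $w$.

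\begin{theorem}\label{thm-main}
There is an absolute constant $N_0\ge11$ with the following property. Suppose that
\[
{\rm(a)}\quad p\in(1,2]\ \text{ and }\ N\ge11,\qquad\text{or}\qquad{\rm(b)}\quad p\in(2,\infty)\ \text{ and }\ \min\{N,\gamma\}\ge N_0 .
\]
Then the following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item $\gamma\ge\dfrac{2p}{p-1}$.
\item The condition $\AM$ holds for $(N,p,\gamma)$.
\item The $\Gamma$-limit equals the pointwise limit, that is, $\cell=K_{N,p}/\gamma$.
\item The family $\{\mathscr F_\lambda\}$ strongly $\Gamma$-converges in $L^1_{\rm loc}(\R^N)$.
\end{enumerate}
The implications {\rm(ii)} $\Rightarrow$ {\rm(iv)} $\Rightarrow$ {\rm(iii)} $\Rightarrow$ {\rm(i)} hold for all $N\ge1$, $p>1$ and $\gamma>0$.
\end{theorem}

In case (b), statement (i) is automatic, so all four statements hold. Since $N_0$ does not depend on $p$, we obtain the critical exponent for the energies in Brezis's problem.

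\begin{theorem}\label{thm-BVY}
Let $\gamma=N$. Suppose that $N\ge11$ and $p\in(1,2]$, or that $N\ge N_0$ and $p\in(1,\infty)$. Then
\[
C^{\rm cell}_{N,p,N}=\frac{K_{N,p}}N\quad\text{if }\ p\ge\frac N{N-2},\qquad\qquad
C^{\rm cell}_{N,p,N}<\frac{K_{N,p}}N\quad\text{if }\ p<\frac N{N-2}.
\]
\end{theorem}

\begin{remark}
Some restriction on the dimension is necessary; see Remark \ref{rem-1D}. We do not claim that $11$ is optimal, and we have not computed $N_0$. We do not decide whether (i) is sufficient for $2\le N\le10$, or for $p>2$ and $\min\{N,\gamma\}<N_0$. We also do not compute $\cell$ below the threshold.
\end{remark}

\subsection{Proof strategies and organization of the paper}

\textit{Below the threshold.}
We compute the second variation at $x_1$ along plane waves. If $\gamma<2p'$, a suitable average over the frequencies is negative, so some wave lowers the energy.

\medskip
\textit{At and above the threshold, $p\le2$.}
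The energy averages increments over spheres. We replace each sphere by a random segment whose projection on the $x_1$-axis has the same law. This leaves the energy of $x_1$ unchanged. Averaging along a segment turns the indicator function into $(|t|^s-c)_+$ with $s=(\gamma-1)/\beta$, and this function is convex precisely when $\gamma\ge2p'$.

The main point is to choose the segment so that the replacement lowers the energy of \emph{every} perturbation $w$. The difference of the two energies is a quadratic form in the functions $e^{i\tau w}-1$. For our choice, its positivity reduces to one inequality for Bessel functions in one variable. No error terms arise, which is why the endpoint $\gamma=2p'$ is included.

Several ingredients of this argument are classical. The use of the functions $e^{i\tau w}$ goes back to Schoenberg \cite{Schoenberg}. Splitting an interaction into a pointwise favourable part and a positive definite part is the idea behind linear programming bounds, as in \cite{CK}. Mixtures of segments are the unimodal laws of Khintchine and of Olshen and Savage \cite{OS}. The positivity criterion is Askey's \cite{Askey}.

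\medskip
\textit{The case $p>2$.}
We fix the first component of $h$. A tangent line comparison then reduces all $p$ to a single model, in which the radius of the transverse sphere varies slowly with the size of the increment.

\medskip
\textit{Organization of the paper.}
Section \ref{sec2} collects preliminaries. Section \ref{sec3} proves (ii) $\Rightarrow$ (iv) $\Rightarrow$ (iii) $\Rightarrow$ (i). Sections \ref{sec4} and \ref{sec5} prove (i) $\Rightarrow$ (ii) in cases (a) and (b), respectively. Section \ref{sec6} treats two examples and contains the proof of Theorem \ref{thm-BVY}.

\bigskip
\noindent{\bf Notation.}
\begin{itemize}
\item We write $\xi=(\xi_1,\xi')\in\R\times\R^{N-1}$, $t_+:=\max\{t,0\}$ and $\omega_{N-1}:=\sigma(\mathbb S^{N-1})$. The Lebesgue measure of a set $A$ is $|A|$.
\item The symbol $\E$ denotes expectation, and $\widehat f$ is the unitary Fourier transform of $f$.
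\item We set $q:=\gamma/\beta=p(1-1/\beta)$ and $s:=(\gamma-1)/\beta$. Thus $s\ge1$ if and only if $\gamma\ge2p'$.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Scaling and slicing}

For $w\in L^\infty_{\rm c}(\R^N)$, let $\mathscr R(w)$ be the left-hand side of \eqref{eq-AM} with $\lambda=1$ and $\ell(x)=x_1$. The slicing in part (ii) below is of the kind used in \cite{AGMP,GP}.

\begin{lemma}\label{lem-slice}
\begin{enumerate}[\rm(i)]
\item The condition $\AM$ holds if and only if $\mathscr R(w)\ge0$ for all $w\in L^\infty_{\rm c}(\R^N)$.
\item If $\AM$ holds for $(m,p,\gamma)$ and $N>m$, then it holds for $(N,p,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\ell$ is constant, \eqref{eq-AM} is trivial. Otherwise, after a rotation, $\nabla\ell=ce_1$ with $c>0$. Define $\rho$ by $\lambda\rho^{\gamma/p}=c$ and write $w(x)=c\rho\,\widetilde w(x/\rho)$. The integral in \eqref{eq-AM} then equals $\rho^{N+\gamma}\mathscr R(\widetilde w)$.

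(ii) By polar coordinates, $|h|^{\gamma-N}dh$ is a positive multiple of the average of the measures $|h|^{\gamma-m}\,d\mathcal H^m|_E$ over the $m$-dimensional subspaces $E$. For fixed $E$, write $x=z+y$ with $z\in E^\perp$ and $y\in E$, and apply \eqref{eq-AM} on each plane $z+E$.
\end{proof}

\subsection{A Fourier identity and a positivity criterion}

\begin{lemma}\label{lem-F}
Let $w\in L^\infty_{\rm c}(\R^N)$, $\tau\in\R$ and $f_\tau:=e^{i\tau w}-1$. Then $\|f_\tau\|_2\le|\tau|\,\|w\|_2$ and, for every $h\in\R^N$,
\begin{equation}\label{eq-F}
\int_{\R^N}\Delta_hw\,dx=0,\qquad
\int_{\R^N}\big(e^{i\tau\Delta_hw}-1\big)\,dx=\int_{\R^N}\big(e^{ih\cdot\eta}-1\big)\,|\widehat{f_\tau}(\eta)|^2\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
Only the last identity needs a proof. We have
\[
e^{i\tau\Delta_hw(x)}-1=f_\tau(x+h)\overline{f_\tau(x)}+f_\tau(x+h)+\overline{f_\tau(x)}
\qquad\text{and}\qquad f_\tau+\overline{f_\tau}=-|f_\tau|^2 .
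\]
Integrate and apply the Plancherel theorem.
\end{proof}

The next lemma is a form of Askey's criterion \cite{Askey}. We include its proof.

\begin{lemma}\label{lem-Askey}
Let $g\in C^3(0,\infty)$ be bounded, with $g'''\le0$ and $g(\infty)=0$. Then, for $\alpha\in(0,1]$, $c\in[0,1)$ and $\eps,\tau>0$,
\[
\int_0^\infty r^{1-c}e^{-\eps r}g(r^\alpha)\sin(\tau r)\,dr\ge0 .
\]
\end{lemma}

\begin{proof}
The function $g''$ is nonincreasing. If it were negative somewhere, then $g(\infty)=-\infty$. Hence $g''\ge0$, and in the same way $g'\le0$ and $g\ge0$. By the chain and Leibniz rules, $G(r):=r^{-c}e^{-\eps r}g(r^\alpha)$ also satisfies $(-1)^kG^{(k)}\ge0$ for $0\le k\le3$. Since $G(\infty)=0$, the monotone functions $G'$ and $G''$ vanish at infinity too. Therefore
\[
G(r)=\frac12\int_r^\infty(R-r)^2\,|G'''(R)|\,dR .
\]
As $\int_0^\infty rG(r)\,dr<\infty$, the Fubini theorem reduces the claim to
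\[
\int_0^Rr(R-r)^2\sin(\tau r)\,dr=\frac2{\tau^4}\big[z(2+\cos z)-3\sin z\big]\ge0,\qquad z:=\tau R .
\]
This holds because $z-\frac{3\sin z}{2+\cos z}$ vanishes at $0$ and has derivative $\big(\frac{1-\cos z}{2+\cos z}\big)^2$.
\end{proof}

\subsection{Basic facts on Bessel functions}

If $\theta$ is uniformly distributed on $\mathbb S^{m-1}$, then $\E\,e^{i\theta\cdot\xi}=j_m(|\xi|)$, where $j_m(z)$ is a positive multiple of $z^{1-m/2}J_{m/2-1}(z)$. The identity $(z^{-\nu}J_\nu)'=-z^{-\nu}J_{\nu+1}$ gives
\begin{equation}\label{eq-jprime}
j_m'(z)=-\frac zm\,j_{m+2}(z).
\end{equation}
We use three further facts from \cite[\S\S13.74, 13.24, 15.51]{Watson}. With $z_{\nu,k}$ denoting the positive zeros of $J_\nu$, they are
\begin{gather}
J_\nu(z)^2\le\frac2{\pi\sqrt{z^2-\nu^2}}\qquad\text{for }z>\nu\ge\tfrac12,\label{eq-W1}\\
\int_0^\infty z^{2-\nu}J_\nu(z)\,dz=\frac{2^{2-\nu}\,\Gamma(3/2)}{\Gamma(\nu-1/2)}\qquad\text{for }\nu>\tfrac52,\label{eq-W2}\\
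\sum_{k\ge1}z_{\nu,k}^{-6}=\frac1{32(\nu+1)^3(\nu+2)(\nu+3)}\qquad\text{for }\nu\ge0.\label{eq-W3}
\end{gather}

\section{Affine minimality, $\Gamma$-convergence and the necessary condition}\label{sec3}

In this section, $N\ge1$, $p>1$ and $\gamma>0$ are arbitrary.

\subsection{Proof of (ii) $\Rightarrow$ (iv) $\Rightarrow$ (iii) in Theorem \ref{thm-main}}

By Theorems \ref{thm-pw} and \ref{thm-cell}, statements (iii) and (iv) are equivalent. In view of \eqref{eq-known}, it remains to prove the next proposition. Boundary modifications of this type also appear in \cite{Nguyen,LYYYZ2}.

\begin{proposition}
If $\AM$ holds, then $\cell\ge K_{N,p}/\gamma$.
\end{proposition}

\begin{proof}
Let $\lambda_j\to\infty$ and $u_j\to x_1$ in $L^p(Q)$. Put $d(x):=\operatorname{dist}(x,\R^N\setminus Q)$ and
\[
v_j:=\max\big\{x_1-d,\ \min\{u_j,\,x_1+d\}\big\}\ \text{ on }Q,\qquad v_j:=x_1\ \text{ outside }Q .
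\]
Then $v_j-x_1\in L^\infty_{\rm c}(\R^N)$. For $x,y\in Q$,
\[
|v_j(x)-v_j(y)|\le\max\big\{|u_j(x)-u_j(y)|,\ 2|x-y|\big\},
\]
and $|v_j(x)-v_j(y)|\le2|x-y|$ if $y\notin Q$. Set
\[
\rho_j:=(2/\lambda_j)^{p/\gamma},\qquad Z_j:=\{x\in Q:\ v_j(x)\ne u_j(x)\text{ or }d(x)<\rho_j\}.
\]
Since $u_j\to x_1$ in measure, $|Z_j|\to0$.

Consider a pair with at least one point in $Q$ that is active for $v_j$ at level $\lambda_j$. Either it lies in $Q\times Q$ and is active for $u_j$, or it has length less than $\rho_j$ and a point in $Z_j$. Hence the energy of $v_j$ on the pairs meeting $Q$ is at most
\[
\mathscr F_{\lambda_j}(u_j;Q)+2^{p+1}\gamma^{-1}\omega_{N-1}|Z_j| .
\]
By $\AM$, it is at least the energy of $x_1$ on the same pairs. The latter is at least
\[
\lambda_j^p\int_Q\int_{\R^N}\one\{|h_1|>\lambda_j|h|^\beta\}\,|h|^{\gamma-N}\,dh\,dx=\frac{K_{N,p}}\gamma .
\]
Now let $j\to\infty$.
\end{proof}

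\subsection{Proof of (iii) $\Rightarrow$ (i) in Theorem \ref{thm-main}}

For $\theta\in\mathbb S^{N-1}$, put $a_\theta:=|\theta_1|^{1+p/\gamma}$. Define
\[
\mathcal S(F):=\int_{\mathbb S^{N-1}}\frac{|\theta_1|^p}{a_\theta^2}\Big[\Big(\frac\gamma{p'}-2\Big)F(a_\theta)+a_\theta F'(a_\theta)\Big]\,d\sigma(\theta),
\qquad F_\xi(a):=1-\cos(\xi a).
\]

\begin{lemma}\label{lem-second}
If $\mathcal S(F_\xi)<0$ for some $\xi>0$, then $\cell<K_{N,p}/\gamma$.
\end{lemma}

\begin{proof}
Let $u(x):=x_1+\delta\cos(\xi x_1)$ and
\[
B(x_1,a):=\frac{\cos\xi(x_1+a)-\cos\xi x_1}a=-\xi\int_0^1\sin\xi(x_1+ta)\,dt .
\]
The function $B$ is smooth, with bounded derivatives. Over a period in $x_1$, the mean of $B$ is $0$ and the mean of $B^2$ is $a^{-2}F_\xi(a)$.

Let $\theta_1>0$ and let $\delta$ be small. The pair $(x,x+\rho\theta)$ is active at level $1$ if and only if $a:=\rho\theta_1$ satisfies
\[
a<a_\theta\big(1+\delta B(x_1,a)\big)^{p/\gamma}.
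\]
The right-hand side is a contraction in $a$. So the condition reads $a<a_*$, where $a_*$ is its fixed point, and
\[
a_*=a_\theta\Big(1+\frac p\gamma\,\delta B(x_1,a_\theta)\Big)+O(\delta^2).
\]
The integral of $\rho^{\gamma-1}$ over the active values of $\rho$ is therefore
\[
\frac{\theta_1^p}\gamma\big(1+\delta B(x_1,a_*)\big)^p
=\frac{\theta_1^p}\gamma\Big[1+p\delta B+\delta^2\Big(\frac{p(p-1)}2B^2+\frac{p^2}\gamma\,aB\,\partial_aB\Big)+O(\delta^3)\Big]_{a=a_\theta},
\]
uniformly in $x_1$ and $\theta$. For $\theta_1<0$ the computation is the same, with $B(x_1,-a)$ in place of $B(x_1,a)$. Thus the bounded periodic function
\[
e(x_1):=\int_{\R^N}\one\{|\Delta_hu(x)|>|h|^\beta\}\,|h|^{\gamma-N}\,dh
\]
has mean
\[
\overline e=\frac{K_{N,p}}\gamma+\frac{p^2\delta^2}{2\gamma^2}\,\mathcal S(F_\xi)+O(\delta^3).
\]
Fix $\delta$ with $\overline e<K_{N,p}/\gamma$. For $\rho:=\lambda^{-p/\gamma}$, the functions $u_\lambda(x):=\rho\,u(x/\rho)$ converge uniformly to $x_1$, and
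$\mathscr F_\lambda(u_\lambda;Q)\le\int_Qe(x_1/\rho)\,dx\to\overline e$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)} $\Rightarrow$ {\rm(i)}]
Suppose that (iii) holds and $\gamma<2p'$. By Lemma \ref{lem-second}, $\mathcal S(F_\xi)\ge0$ for all $\xi$. Averaging in $\xi$ against a Gaussian gives $\mathcal S(1-e^{-ka^2})\ge0$ for all $k>0$.

Choose $\alpha\in(0,2-\gamma/p')$ such that
\[
I:=\int_{\mathbb S^{N-1}}|\theta_1|^pa_\theta^{\alpha-2}\,d\sigma(\theta)<\infty .
\]
This is possible because, at $\alpha=2-\gamma/p'$, the exponent of $|\theta_1|$ in the integrand is $1-\gamma/p'>-1$. Now integrate against $k^{-1-\alpha/2}\,dk$. The function $1-e^{-ka^2}$ and its derivative in $a$ are nonnegative, so the Tonelli theorem applies to each of the two terms of $\mathcal S$. We obtain
\[
0\le\mathcal S(a^\alpha)=\Big(\frac\gamma{p'}-2+\alpha\Big)I<0,
\]
which is a contradiction.
\end{proof}

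\begin{remark}\label{rem-1D}
If $N=1$, then $\mathcal S(F_\xi)=2[(\gamma/p'-2)(1-\cos\xi)+\xi\sin\xi]$, which takes negative values for every $\gamma$. So (i) does not imply (iii) on the line.
\end{remark}

\section{Proof of (i) $\Rightarrow$ (ii) in Theorem \ref{thm-main} for $p\le2$}\label{sec4}

The aim of this section is the following result.

\begin{theorem}\label{thm-small}
If $N\ge11$, $p\in(1,2]$ and $\gamma\ge2p'$, then $\AM$ holds.
\end{theorem}

By Lemma \ref{lem-slice}, we may take $N=11$, and it suffices to show $\mathscr R(w)\ge0$ for a fixed $w\in L^\infty_{\rm c}(\R^{11})$. The hypotheses give
\begin{equation}\label{eq-exponents}
s\ge1,\qquad \beta\ge1+\frac2{p-1}\ge3,\qquad c:=2-q-\frac2\beta=(2-p)\Big(1-\frac1\beta\Big)\in[0,1).
\end{equation}

\subsection{A convex comparison energy}

For $h\in\R^{11}$ and $r>0$, set
\[
G(h,r):=\int_{\R^{11}}\big[\one\{|h_1+\Delta_hw(x)|>r\}-\one\{|h_1|>r\}\big]\,dx .
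\]
This function is bounded by $2|\operatorname{supp}w|$ and vanishes if $r>|h_1|+2\|w\|_\infty$. Hence, for a random vector $Z$ in the closed unit ball, the integral
\[
\mathscr I(Z):=\int_0^\infty r^{q-1}\,\E\,G(r^{1/\beta}Z,r)\,dr
\]
converges absolutely. Let $\theta$ be uniformly distributed on $\mathbb S^{10}$. Polar coordinates with $r=|h|^\beta$ give
\begin{equation}\label{eq-RI}
\mathscr R(w)=\frac{\omega_{10}}\beta\,\mathscr I(\theta).
\end{equation}

\begin{lemma}\label{lem-convex}
Let $Y$ be a random unit vector, and let $U$ be uniformly distributed on $(0,1)$ and independent of $Y$. Then $\mathscr I(UY)\ge0$.
\end{lemma}

\begin{proof}
Substitute $u=r^{1/\beta}U$ and use $q-1/\beta=s$. This yields
\begin{align*}
\mathscr I(UY)&=\int_0^\infty\E\int_{u^\beta}^\infty r^{s-1}G(uY,r)\,dr\,du\\
&=\int_0^\infty\E\int_{\R^{11}}\big[\Phi_u(uY_1+\Delta_{uY}w)-\Phi_u(uY_1)\big]\,dx\,du,
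\end{align*}
where $\Phi_u(t):=\frac1s(|t|^s-u^{\beta s})_+$. Since $s\ge1$, the function $\Phi_u$ is convex. So the bracket is at least a constant multiple of $\Delta_{uY}w$, whose integral is zero by \eqref{eq-F}.
\end{proof}

\subsection{The choice of the random segment}

Let $\widetilde Y$ be a random point of $\mathbb S^8\subset\R^9\subset\R^{11}$ with density $9y_1^2$ with respect to the normalized surface measure. Let $O$ be an independent, uniformly distributed rotation of $\R^{11}$ fixing $e_1$. With $U$ independent of both, put
\[
Y:=O\widetilde Y,\qquad Z:=UY,\qquad D(\xi):=\E\,e^{iZ\cdot\xi}-\E\,e^{i\theta\cdot\xi}.
\]

\begin{lemma}\label{lem-D}
Let $\Lambda(z):=j_{13}(z)+8\int_0^1u^2j_{13}(uz)\,du$. Then
\begin{equation}\label{eq-D}
D(\xi)=\frac{|\xi'|^2}{22}\int_0^1t^4\,\Lambda(z_t)\,dt,\qquad z_t:=\sqrt{\xi_1^2+t|\xi'|^2}.
\end{equation}
In particular, $D$ is real and vanishes on the $\xi_1$-axis.
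\end{lemma}

\begin{proof}
For $\zeta=(\zeta_1,\zeta')\in\R^9$, formula \eqref{eq-jprime} gives
\[
\E\,e^{i\widetilde Y\cdot\zeta}=-9\,\partial_{\zeta_1}^2\big[j_9(|\zeta|)\big]
=j_{11}(|\zeta|)-\frac{\zeta_1^2}{11}\,j_{13}(|\zeta|)
=(zj_{11})'(|\zeta|)+\frac{|\zeta'|^2}{11}\,j_{13}(|\zeta|).
\]
Replacing $\zeta$ by $U\zeta$ and averaging over $U$, we find
\[
\E\,e^{iU\widetilde Y\cdot\zeta}=j_{11}(|\zeta|)+\frac{|\zeta'|^2}{11}\int_0^1u^2j_{13}(u|\zeta|)\,du .
\]
Now let $\zeta$ consist of the first nine coordinates of $O^{-1}\xi$. Then $\zeta_1=\xi_1$ and $|\zeta'|^2=t|\xi'|^2$, where $t$ is the sum of the squares of eight coordinates of a uniform unit vector in $\R^{10}$. This variable has density $4t^3$ on $(0,1)$. Therefore
\[
D(\xi)=\int_0^14t^3\big[j_{11}(z_t)-j_{11}(z_1)\big]\,dt+\frac{4|\xi'|^2}{11}\int_0^1t^4\int_0^1u^2j_{13}(uz_t)\,du\,dt .
\]
Integrate the first term by parts, using $\frac d{dt}j_{11}(z_t)=-\frac{|\xi'|^2}{22}j_{13}(z_t)$. This gives \eqref{eq-D}.
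\end{proof}

The next lemma is the only place where the value $11$ matters.

\begin{lemma}\label{lem-Bessel}
The function $g(r):=\Lambda(r^{1/3})$ is bounded on $(0,\infty)$, and it satisfies $g(\infty)=0$ and $g'''\le0$.
\end{lemma}

\begin{proof}
The first two assertions are clear. Put
\[
\vartheta:=z\frac d{dz},\qquad \mathcal L:=-\vartheta(\vartheta-3)(\vartheta-6)=162-(\vartheta+3)(\vartheta^2-12\vartheta+54).
\]
With $r=z^3$ we have $-27r^3g'''(r)=\mathcal L\Lambda(z)$, so we must show $\mathcal L\Lambda\ge0$. Let
\[
\chi_k(z):=z^{k-11/2}J_{k+11/2}(z),\qquad A(z):=\int_0^1u^2\chi_0(uz)\,du=z^{-3}\int_0^zu^2\chi_0(u)\,du .
\]
Then $\Lambda$ is a positive multiple of $\chi_0+8A$. From $\vartheta\chi_k=2k\chi_k-\chi_{k+1}$ and $(\vartheta+3)A=\chi_0$, we get
\begin{equation}\label{eq-L}
\mathcal L\chi_0=\chi_3+3\chi_2+4\chi_1,\qquad \mathcal LA=162A-(\chi_2+10\chi_1+54\chi_0).
\end{equation}

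\emph{Case 1: $0<z\le10$.} For $\nu\ge13/2$, formula \eqref{eq-W3} yields
\[
z_{\nu,1}^6>32\cdot(7.5)^3\cdot8.5\cdot9.5>10^6 .
\]
Hence $\chi_1,\chi_2,\chi_3$ are positive on $(0,10]$, and so is $\mathcal L\chi_0$. The same is then true of $\mathcal LA(z)=\int_0^1u^2(\mathcal L\chi_0)(uz)\,du$.

\emph{Case 2: $z\ge10$.} For $\frac12\le\nu\le\frac{17}2$, inequality \eqref{eq-W1} gives
\[
zJ_\nu(z)^2\le\frac2\pi\big(1-0.85^2\big)^{-1/2}<1.21 .
\]
Thus $|\chi_k(z)|\le1.1\,z^{k-6}$ for $0\le k\le3$. By \eqref{eq-W2},
\[
1296\int_0^\infty u^2\chi_0(u)\,du=\frac{27}{16}\sqrt{2\pi}>4.2 .
\]
Using \eqref{eq-L}, we conclude that
\begin{align*}
z^3\mathcal L(\chi_0+8A)&=z^3\big(\chi_3-5\chi_2-76\chi_1-432\chi_0\big)+1296\int_0^zu^2\chi_0(u)\,du\\
&\ge4.2-1.1\Big(1+\frac5z+\frac{76}{z^2}+\frac{432}{z^3}+\frac{1296}{3z^3}\Big)\\
&\ge4.2-1.1\times3.124>0 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm-small}}

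By \eqref{eq-RI} and Lemma \ref{lem-convex}, it suffices to prove $\mathscr I(\theta)\ge\mathscr I(Z)$.

\medskip
\textbf{Step 1: positivity of the multiplier.} We claim that, for all $\xi\in\R^{11}$ and $\eps,\tau>0$,
\begin{equation}\label{eq-m}
m_\eps(\xi,\tau):=\int_0^\infty r^{q-1}e^{-\eps r}D(r^{1/\beta}\xi)\sin(\tau r)\,dr\ge0 .
\end{equation}
We may assume $\xi'\neq0$. By \eqref{eq-exponents} and \eqref{eq-D},
\[
r^{q-1}D(r^{1/\beta}\xi)=\frac{|\xi'|^2}{22}\int_0^1t^4\,r^{1-c}\,g\big(z_t^3\,r^{3/\beta}\big)\,dt .
\]
Since $3/\beta\le1$ and $c\in[0,1)$, the claim follows from Lemmas \ref{lem-Askey} and \ref{lem-Bessel}.

\medskip
\textbf{Step 2: regularization.} Let $X$ be a standard normal variable. For $\delta>0$, put $\kappa:=1+\delta^{1/4}$ and
\[
\psi_\delta(t,r):=\mathbb P\big(|t+\sqrt{2\delta}\,X|\le\kappa r\big)=\frac2\pi\int_0^\infty\frac{\sin(\kappa\tau r)}\tau\,\cos(\tau t)\,e^{-\delta\tau^2}\,d\tau .
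\]
As $\delta\to0_+$, we have $\psi_\delta(t,r)\to\one\{|t|\le r\}$ for all $t\in\R$ and $r>0$, including $|t|=r$. Therefore
\[
G_\delta(h,r):=-\int_{\R^{11}}\big[\psi_\delta(h_1+\Delta_hw,r)-\psi_\delta(h_1,r)\big]\,dx
\]
converges boundedly to $G(h,r)$ at every point.

\medskip
\textbf{Step 3: the comparison.} Multiply the second identity in \eqref{eq-F} by $e^{i\tau h_1}$ and take real parts. This gives
\[
\int_{\R^{11}}\big[\cos\tau(h_1+\Delta_hw)-\cos\tau h_1\big]\,dx
=\int_{\R^{11}}\big[\cos\big(h\cdot(\eta+\tau e_1)\big)-\cos\tau h_1\big]\,|\widehat{f_\tau}(\eta)|^2\,d\eta .
\]
We use this with $h=r^{1/\beta}\theta$ and with $h=r^{1/\beta}Z$, take expectations and subtract. The terms $\cos\tau h_1$ cancel, because $D$ vanishes on the $\xi_1$-axis. Hence
\begin{align*}
&\int_0^\infty r^{q-1}e^{-\eps r}\big[\E\,G_\delta(r^{1/\beta}\theta,r)-\E\,G_\delta(r^{1/\beta}Z,r)\big]\,dr\\
&\qquad=\frac2\pi\int_0^\infty\frac{e^{-\delta\tau^2}}\tau\int_{\R^{11}}m_\eps(\eta+\tau e_1,\kappa\tau)\,|\widehat{f_\tau}(\eta)|^2\,d\eta\,d\tau .
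\end{align*}
The Fubini theorem applies since $|D|\le2$ and $\|f_\tau\|_2^2\le\tau^2\|w\|_2^2$. The right-hand side is nonnegative by \eqref{eq-m}. Letting first $\delta\to0_+$ and then $\eps\to0_+$, we obtain $\mathscr I(\theta)\ge\mathscr I(Z)$ by dominated convergence. \qed

\section{Proof of (i) $\Rightarrow$ (ii) in Theorem \ref{thm-main} for $p>2$}\label{sec5}

For $p>2$, the exponent $c$ in \eqref{eq-exponents} is negative and Lemma \ref{lem-Askey} no longer applies. We prove the following by a different method.

\begin{theorem}\label{thm-large}
There is an absolute constant $N_0$ such that $\AM$ holds whenever $p\ge2$ and $\min\{N,\gamma\}\ge N_0$.
\end{theorem}

\subsection{A model inequality}

Let $N\ge8$, $a\in\R$ and $w\in L^\infty_{\rm c}(\R^N)$. Let $\omega$ be uniformly distributed on the unit sphere of a $7$-dimensional subspace $E$ of $e_1^\perp$. For $R>0$ and $t\in\R$, set
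\begin{equation}\label{eq-T}
T(R,t):=\E\int_{\R^N}\big[\one\{\Delta_{ae_1+R\omega}w>t\}-\one\{0>t\}\big]\,dx .
\end{equation}
This function is bounded and right-continuous in $t$, and it vanishes for $|t|>2\|w\|_\infty$. It is nonnegative for $t\ge0$ and nonpositive for $t<0$. By \eqref{eq-F}, $\int_\R T(R,t)\,dt=0$ for every $R$.

\begin{lemma}\label{lem-model}
There is an absolute constant $\eps>0$ with the following property. Let $y\in C^3(\R)$ be nondecreasing, with $|y^{(k)}|\le\eps$ for $k=1,2,3$, and let $\rho(t):=\exp y(\log(1+t))$. Then
\[
\mathcal J:=\int_{-1}^\infty(1+t)^{1/4}\,T(\rho(t),t)\,dt\ge0 .
\]
\end{lemma}

\begin{proof}
All constants $C$ in this proof are absolute. After a dilation of $x$, we may assume $\rho(0)=1$. Let $\eta:=10^{-4}$. Fix a smooth even function $m$ with $m(u)=|u|$ for $|u|\ge\eta$ and $\eta/2\le m(u)\le\eta$ for $|u|\le\eta$. Define
\[
\widetilde\rho(t):=\exp y\big(\log m(1+t)\big)\qquad\text{for }t\in\R .
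\]
Then $\widetilde\rho=\rho$ on $[\eta-1,\infty)$. For $t\ge0$ we have $\eta/6\le m(1-t)/(1+t)\le1$. We take $\eps\le1/6$ so small that this implies $\rho(t)/2\le\widetilde\rho(-t)\le\rho(t)$. For $t>0$, put $d(t):=|T(\widetilde\rho(t),t)|+|T(\widetilde\rho(-t),-t)|$, and set
\[
\mathcal M:=\int_0^\infty\min\{t,1\}\,d(t)\,dt,\qquad \mathcal A:=\int_\R T(\widetilde\rho(t),t)\,dt .
\]

\medskip
\textbf{Step 1: transverse increments.} Let $P(R,u):=\E\,|\{x:|\Delta_{R\omega}w(x)|>u\}|$. We claim that
\begin{equation}\label{eq-chain}
P(R,2kt)\le2k\,d(t)\qquad\text{if }t>0,\ k\in\mathbb N\text{ and }\ \rho(t)/2\le R/k\le\rho(t).
\end{equation}
Cutting $R\omega$ into $k$ equal steps reduces this to $k=1$. In that case there is a triangle with sides $R$, $\rho(t)$ and $\widetilde\rho(-t)$. Rotating it at random in $E$, we can write
\[
R\omega=h^+-h^-,\qquad h^\pm=ae_1+\widetilde\rho(\pm t)\,\omega^\pm,
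\]
with each $\omega^\pm$ distributed like $\omega$. If $\Delta_{R\omega}w(x)>2t$, then $\Delta_{h^+}w(x)>t$ or $\Delta_{h^-}w(x+R\omega)\le-t$. So this event has expected measure at most $d(t)$. By the symmetry $\omega\mapsto-\omega$, the same bound holds for $\Delta_{R\omega}w<-2t$. This proves \eqref{eq-chain}.

\medskip
\textbf{Step 2: the main term.} Choose $u\in(\frac1{14},\frac17)$ with $d(u)\le196\,\mathcal M$. Let $-1<t<\eta-1$, so that $\rho(t)\le1$ and $t<-5u$. As in Step 1, write $\rho(t)\omega$ as a sum of three uniformly oriented vectors in $E$, of lengths $\widetilde\rho(-u)$, $1$ and $1$. Then \eqref{eq-chain} gives
\[
|T(\rho(t),t)|\le|T(\widetilde\rho(-u),-u)|+2P(1,2u)\le5d(u)\le980\,\mathcal M .
\]
Moreover, the function $(1+t)_+^{1/4}\,\one\{t>\eta-1\}-1$ has the sign of $t$, and its modulus is at least $(2^{1/4}-1)\min\{|t|,1\}$. It follows that
\begin{equation}\label{eq-JA}
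\mathcal J\ge\mathcal A+(2^{1/4}-1-980\,\eta)\,\mathcal M\ge\mathcal A+0.09\,\mathcal M .
\end{equation}
It remains to show that $|\mathcal A|\le C\eps\mathcal M$.

\medskip
\textbf{Step 3: a Fourier bound for $\mathcal A$.} For $\xi\in\R^N$, let $\zeta$ be the length of its projection on $E$. By \eqref{eq-F},
\[
\int_\R T(R,t)\,e^{i\tau t}\,dt=\frac1{i\tau}\int_{\R^N}\big(e^{ia\xi_1}j_7(R\zeta)-1\big)\,|\widehat{f_\tau}(\xi)|^2\,d\xi .
\]
The function $F(u):=j_7(\widetilde\rho(u-1)\zeta)$ is even. From \eqref{eq-jprime} and the decay of Bessel functions,
\[
|(z\partial_z)^kj_7(z)|\le C\min\{1,z^2\}\le C(1-j_7(z))\qquad\text{for }k=1,2,3 .
\]
Since $\widetilde\rho(u-1)\le\rho(|u|)$, we deduce that
\begin{equation}\label{eq-symbol}
|F^{(k)}(u)|\le C\eps\,(1+|u|)^{-k}\min\{1,\rho(|u|)^2\zeta^2\}\qquad\text{for }k=1,2,3 .
\end{equation}

Let $\phi$ be a smooth probability density supported in $[0,1]$, and put $T_\delta(R,t):=\int T(R,t+\delta v)\phi(v)\,dv$. By right-continuity,
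\[
\mathcal A_\delta:=\int_\R\big[T_\delta(\widetilde\rho(t),t)-T_\delta(1,t)\big]\,dt\to\mathcal A\qquad\text{as }\delta\to0_+ .
\]
Let $\chi\in C_{\rm c}^\infty(\R)$ be even and equal to $1$ near $0$. For large $S$, inserting the factor $\chi((1+t)/S)$ does not change $\mathcal A_\delta$. Fourier inversion in $t$ then gives
\[
|\mathcal A_\delta|\le\int_\R\frac{|\widehat\phi(\delta\tau)|}{|\tau|}\int_{\R^N}|H_S(\zeta,\tau)|\,|\widehat{f_\tau}(\xi)|^2\,d\xi\,d\tau,
\]
where
\begin{align*}
H_S(\zeta,\tau)&:=\int_\R\chi(u/S)\big[F(u)-j_7(\zeta)\big]\cos(\tau u)\,du\\
&\;=\frac1{\tau^2}\int_\R\partial_u^2\Big(\chi(u/S)\big[F(u)-j_7(\zeta)\big]\Big)\,(1-\cos\tau u)\,du .
\end{align*}
The second derivative here is $O((1+|u|)^{-2})$, uniformly in $S\ge1$ and $\zeta$. Hence $|H_S|\le C/|\tau|$ and
\[
H_S\to H:=\frac1{\tau^2}\int_\R F''(u)(1-\cos\tau u)\,du\qquad\text{as }S\to\infty .
\]
As $\|f_\tau\|_2\le|\tau|\,\|w\|_2$, dominated convergence lets us replace $H_S$ by $H$.

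Put $R_\tau:=\rho(1/|\tau|)\ge1$. Then $\rho(|u|)\le R_\tau(1+|\tau u|)^{1/6}$ and $\rho(|u|)\le(1+|u|)^{1/6}$. We estimate $H$ with \eqref{eq-symbol}. For $|\tau|\le1$ we use the definition of $H$. For $|\tau|\ge1$ we use $|H|\le|\tau|^{-3}\|F'''\|_1$, which holds because $\int F''=0$. The result is
\[
|H(\zeta,\tau)|\le\frac{C\eps}{|\tau|(1+\tau^2)}\,\big(1-j_7(R_\tau\zeta)\big).
\]
For $\tau>0$, identity \eqref{eq-F} and the inequality $1-\cos v\le\min\{v^2/2,2\}$ give
\[
\int_{\R^N}\big(1-j_7(R_\tau\zeta)\big)|\widehat{f_{\pm\tau}}|^2\,d\xi
=\E\int_{\R^N}\big(1-\cos(\tau\Delta_{R_\tau\omega}w)\big)\,dx\le\tau^2\int_0^{2/\tau}uP(R_\tau,u)\,du .
\]
Letting $\delta\to0_+$, we arrive at
\begin{equation}\label{eq-A}
|\mathcal A|\le C\eps\int_0^\infty\frac1{1+\tau^2}\int_0^{2/\tau}uP(R_\tau,u)\,du\,d\tau .
\end{equation}

\medskip
\textbf{Step 4: conclusion.} For $0<t\le1/\tau$, the integer $k:=\lceil R_\tau/\rho(t)\rceil$ is admissible in \eqref{eq-chain} with $R=R_\tau$, and
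\[
k\le K(t):=2\Big(\frac{1+1/\tau}{1+t}\Big)^{1/6}.
\]
Thus $P(R_\tau,2tK(t))\le2K(t)\,d(t)$. The map $t\mapsto2tK(t)$ increases from $0$ to $4/\tau$ on $[0,1/\tau]$, with derivative at most $2K(t)$. Substituting $u=2tK(t)$ in \eqref{eq-A}, we get
\[
|\mathcal A|\le C\eps\int_0^\infty t\,d(t)\int_0^{1/t}\Big(\frac{1+1/\tau}{1+t}\Big)^{1/2}\frac{d\tau}{1+\tau^2}\,dt .
\]
The inner integral is at most $C\min\{1,1/t\}$, so $|\mathcal A|\le C\eps\mathcal M$. For small $\eps$, the lemma follows from \eqref{eq-JA}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-large}}

Let $N_0\ge31$ and $V(h):=|h|^\beta-h_1$. The change of variables $(x,h)\mapsto(x+h,-h)$ shows that
\[
\mathscr R(w)=2\iint\big[\one\{\Delta_hw(x)>V(h)\}-\one\{0>V(h)\}\big]\,|h|^{\gamma-N}\,dx\,dh .
\]
If $h_1\notin(0,1)$, then $V(h)\ge0$ and the integrand is nonnegative. So we fix $h_1=a\in(0,1)$ and show that the integral over $(x,h')$ is nonnegative.

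\medskip
\textbf{Step 1: polar coordinates.} Write $|h'|=e^y$. The radial part of $|h|^{\gamma-N}dh'$ is $e^{L(y)}dy$, where
\[
L(y):=(N-1)y+\frac{\gamma-N}2\log(a^2+e^{2y}).
\]
With $v:=e^{2y}/(a^2+e^{2y})\in(0,1)$, we have
\[
L'=(N-1)(1-v)+(\gamma-1)v,\qquad L''=2(\gamma-N)v(1-v),\qquad L'''=2(1-2v)L'' .
\]
Therefore
\begin{equation}\label{eq-Lbounds}
L'\ge N_0-1,\qquad |L''|\le2L',\qquad |L'''|\le4L' .
\end{equation}
As a function of $y$, $V=(a^2+e^{2y})^{\beta/2}-a$ is increasing and has a unique zero $y_0$. Since $\beta\le1+\gamma/2\le\frac35(\gamma-1)$,
\[
\frac{V''}{V'}=2(1-v)+\beta v\le\frac35L' .
\]

\medskip
\textbf{Step 2: the tangent line.} Introduce the variable $t\in(-1,\infty)$ by
\[
\log(1+t)=\frac23\big(L(y)-L(y_0)\big).
\]
By \eqref{eq-Lbounds}, the derivatives of $t$ in $y$ satisfy
\[
\frac{t''}{t'}=\frac23L'+\frac{L''}{L'}\ge\frac35L'\ge\frac{V''}{V'} .
\]
So $V$ is an increasing concave function of $t$ that vanishes at $t=0$. Hence $V\le c_at$ for some $c_a>0$, and $V$ has the sign of $t$. This gives
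\[
\one\{\Delta_hw>V\}-\one\{0>V\}\ge\one\{\Delta_h(w/c_a)>t\}-\one\{0>t\}.
\]

\medskip
\textbf{Step 3: reduction to the model.} The measure $e^Ldy$ is a positive multiple of $b(t)\,dt$, where
\[
b(t):=(1+t)^{1/2}\,\frac{L'(y_0)}{L'(y)} .
\]
Regard $y$ as a function of $\log(1+t)$. Its derivative is $3/(2L')$, so by \eqref{eq-Lbounds} its first three derivatives are bounded by $C/N_0$. We choose $N_0$ so that this is at most the constant $\eps$ of Lemma \ref{lem-model}. The derivative of $\log L'$ with respect to $\log(1+t)$ has modulus at most $3/L'\le\frac14$. Therefore
\[
b(t)\ge(1+t)^{1/4}\ \text{ for }t\ge0,\qquad b(t)\le(1+t)^{1/4}\ \text{ for }t<0 .
\]
The uniform law of $h'/|h'|$ is an average of the uniform laws on the unit spheres of $7$-dimensional subspaces $E\subset e_1^\perp$. Let $T$ be defined by \eqref{eq-T} with $w/c_a$ in place of $w$. By Step 2, the integral over $(x,h')$ is at least a positive multiple of the average over $E$ of
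\[
\int_{-1}^\infty b(t)\,T(e^y,t)\,dt\ge\int_{-1}^\infty(1+t)^{1/4}\,T(e^y,t)\,dt\ge0 .
\]
The first inequality uses the sign of $T$, and the second is Lemma \ref{lem-model}. Thus $\mathscr R(w)\ge0$, and Lemma \ref{lem-slice}(i) completes the proof. \qed

\medskip
Section \ref{sec3} and Theorems \ref{thm-small} and \ref{thm-large} together prove Theorem \ref{thm-main}.

\section{Examples: weak $L^p$ energies and the Dirichlet energy}\label{sec6}

\subsection{The Brezis--Van Schaftingen--Yung energies}

\begin{proof}[Proof of Theorem \ref{thm-BVY}]
For $\gamma=N$, the inequality $\gamma\ge2p/(p-1)$ is equivalent to $p\ge N/(N-2)$. The hypotheses of Theorem \ref{thm-BVY} place us in case (a) or (b) of Theorem \ref{thm-main}. The conclusion follows from that theorem and \eqref{eq-known}.
\end{proof}

By Theorem \ref{thm-cell}, this determines the constant in \cite[Open Problem 9.3]{Brezis} on every bounded Lipschitz domain, for all $N\ge N_0$ and all $p\ge N/(N-2)$.

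\subsection{Approximation of the Dirichlet energy}

For $p=2$ we have $K_{N,2}=\omega_{N-1}/N$ and $2p'=4$. So Theorem \ref{thm-main} takes the following form.

\begin{theorem}
Let $N\ge11$ and $p=2$. Then $\mathscr F_\lambda$ $\Gamma$-converges to
\[
\frac{\omega_{N-1}}{N\gamma}\int_{\R^N}|\nabla u|^2\,dx
\]
if and only if $\gamma\ge4$. In that case, constant sequences are recovery sequences.
\end{theorem}

\end{document}
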